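# The complete ghost spectrum of chiral $W_3$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiral $W_3$ gravity is usually quantised in the antifield formalism with two ghosts. We prove that these form a complete set in exactly three realisations, the magical ones with 8, 14 and 26 scalars. Every realisation whose anomaly can be cancelled by background charges has a third gauge symmetry and needs infinitely many ghosts. For three or more scalars we solve this infinitely reducible theory at all stages. The minimal numbers of ghosts are $3,4,10,32,95,329,\dots$, and we give a closed formula for them and a generating function for their spins. The proof computes the minimal Koszul–Tate resolution of the differential equation $x^k=0$ for every $k$. Finally, we show that the background charge needed for anomaly cancellation breaks the third symmetry.

## 1. Introduction

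### 1.1 The general context

The antifield formalism rests on the acyclicity of the Koszul–Tate (KT) differential. This property gives a solution of the master equation [3], and it allows one to reconstruct an anomaly or a counterterm from its part without antifields. Vandoren's thesis [1], following his work with Van Proeyen [2], develops these statements for non-regular theories. Such theories have evanescent operators, which vanish on the stationary surface without being combinations of field equations.

The main application in [1] is chiral $W_3$ gravity [4]. Its extended action is built with two ghosts, the one-loop anomaly is computed, and the anomaly is cancelled by the background charges of Romans [5]. The absence of further ghosts is argued in [2] from the rank of the gauge generators. The two-loop analysis [6] uses the same ghosts.

Infinitely reducible theories form a separate subject in [1, ch. 4] and [7]. There the first few stages of zero modes are computed, and the rest of the tower is inferred from the pattern. We will see that $W_3$ gravity itself belongs to this class, and we will determine its whole tower.

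### 1.2 Earlier work on the algebraic problem

The relations among the derivatives of polynomial equations are governed by jet schemes. By work of Mustață [8], recently put in homological form in [9], a reduced complete intersection has only trivial relations exactly when it is log canonical. The nilpotent cone of $sl_3$, which is our case of eight scalars, is covered by the appendix of Eisenbud and Frenkel to [8]. These results do not give the resolution when the criterion fails.

We will meet the algebra $A_k$ defined by $x^k=0$ and its derivatives. Its Hilbert series is known [10, 11, 12]. The first relation among its equations appears in [13], and related first-jet identities are studied in [14]. For $k=2$ the equations are quadratic. In that case the free resolution over the polynomial ring is known [15], and the Koszul dual is counted by Donaldson–Thomas invariants [16]. The quadratic theory does not apply to $k=3$, which is the case we need.

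Feigin [17] constructed a resolution that computes the corresponding graded characters. We have not compared it with the auxiliary complex of section 3, and the two may be related. What we need from that complex is its multiplicative structure. To our knowledge, the resulting count of KT generators is new for every $k\ge3$.

### 1.3 Outline

In section 2 we decide, for every realisation, whether two ghosts suffice (Theorem 1). Section 3 gives the number and spins of the generators of the minimal resolution of $A_k$ (Theorem 2). In section 4 we turn this into a complete extended action and prove that no smaller one exists (Theorem 3). Section 5 treats the background charges (Theorem 4) and lists what remains open.

## 2. When are two ghosts enough?

### 2.1 The model

Put $J^\mu=\partial X^\mu$ for $\mu=1,\dots,n$. The classical action is
$$
S^0=\int\left(-\tfrac12\partial X^\mu\bar\partial X^\mu+hT+BW\right),\qquad T=\tfrac12J^\mu J^\mu,\qquad W=\tfrac13d_{\mu\nu\rho}J^\mu J^\nu J^\rho ,
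$$
with $d_{\mu(\nu\rho}d_{\sigma)\tau\mu}=\delta_{(\nu\sigma}\delta_{\rho)\tau}$. We have scaled the parameter $\kappa$ of [1] to one. The real solutions are of two kinds [1, §6.3.3].

- There is a *generic* realisation for every $n\ge1$. Writing $J=(x,y^i)$, it is
$$
T=\tfrac12(x^2+y\cdot y),\qquad W=-\tfrac13x^3+x\,y\cdot y .
$$
- There are four *magical* realisations, with $n=5,8,14,26$. Here $J$ is a traceless hermitian $3\times3$ matrix over $\mathbb R,\mathbb C,\mathbb H,\mathbb O$, with $T\propto{\rm tr}\,J^2$ and $W\propto\det J$.

Our local functions are polynomials in the fields and their derivatives. We use complex coefficients, which does not affect acyclicity. As in [1], $F\approx0$ means that $F$ lies in the ideal of the field equations and their derivatives.

The field equations are $T=0$, $W=0$ and $\bar\partial J=DJ$, where
$$
DJ^\mu=\partial\left(hJ^\mu+Bd_{\mu\nu\rho}J^\nu J^\rho\right).
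$$
The extended action of [1, §3.2.4] has ghosts $c$ and $u$. Up to signs of the antifields, its KT differential is
$$
\delta h^*=T,\quad \delta B^*=W,\quad \delta X^*=\bar\partial J-DJ,\quad \delta c^*=\bar\partial h^*+\dots,\quad \delta u^*=\bar\partial B^*+\dots, \tag{2.1}
$$
where the omitted terms contain no $\bar\partial$. The completeness condition of [1, §3.2.2] is $H_1(\delta)=0$. Homology is always graded by antifield number.

### 2.2 A third gauge symmetry

In a generic realisation we have
$$
W-2xT=-\tfrac43x^3 . \tag{2.2}
$$
For an arbitrary function $\xi$, consider
$$
\delta_\xi X=0,\qquad \delta_\xi B=4\xi\,\partial x+x\,\partial\xi,\qquad \delta_\xi h=-2x\,\delta_\xi B . \tag{2.3}
$$
The action is invariant, since $\delta_\xi S^0=-\frac43\int\partial(x^4\xi)=0$.

The coefficients $x$ and $\partial x$ vanish on every solution, so a rank count cannot detect this symmetry. But they are not weakly zero: they are evanescent. To show that (2.3) needs a ghost, we first simplify the KT complex.

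### 2.3 Removing the time derivatives

Let $P$ be the polynomial ring in the $\partial^jJ^\mu$. It is graded by the *degree* in $J$, and by the *spin*, for which $J$ and $\partial$ each count one. Let $(R,d)$ be a differential algebra obtained from $P$ by freely adjoining antifields $v$ and their $\partial$-derivatives.

**Lemma 1.** *Let $\mathcal K$ be freely generated by all derivatives of $X,h,B,X^*$, of the $v$, and of one partner $\hat v$ for each $v$. Suppose that its differential commutes with $\partial,\bar\partial$ and has the form*
$$
\delta v=dv,\qquad\delta X^*=\bar\partial J+\dots,\qquad \delta\hat v=\bar\partial v+\dots,
$$
*with no $\bar\partial$ in the omitted terms. Then $H(\mathcal K)=H(R)\otimes\mathcal S$, where $\mathcal S$ is the polynomial ring in the $\bar\partial^lX$ and all derivatives of $h,B$.*

*Proof.* Replace the generators $\partial^j\bar\partial^{l+1}J$ and $\partial^j\bar\partial^{l+1}v$ by $\delta(\partial^j\bar\partial^lX^*)$ and $\delta(\partial^j\bar\partial^l\hat v)$. The corrections involve only generators with at most $l$ derivatives $\bar\partial$, so this change of variables is invertible. In the new variables $\mathcal K$ is the tensor product of $R$, of $\mathcal S$, and of an algebra of contractible pairs. ∎

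The complex (2.1) has this form, with $v=h^*,B^*$ and $\hat v=c^*,u^*$. Its $R$ is the Koszul complex $K$ of the sequence $T,W,\partial T,\partial W,\dots$.

### 2.4 Counting jets

Let $Z_m$ be the cone of vectors $J(z)$ modulo $z^{m+1}$ that satisfy $T(J(z))\equiv W(J(z))\equiv0$. Its equations are the first $2(m+1)$ terms of our sequence.

Recall that homogeneous polynomials have an acyclic Koszul complex if the codimension of their zero set equals their number, and that otherwise $H_1\ne0$. Hence $K$ is acyclic if every $Z_m$ has codimension $2(m+1)$.

If some $Z_m$ is larger, then $H_1(K)\neq0$. To see this, take the lowest spin at which some initial segment of the sequence has $H_1\ne0$. Adding one equation only kills multiples of classes of lower spin, so the classes at this spin survive in $K$.

**The generic case.** Put $\beta=B^*-2xh^*$. The symmetry (2.3) corresponds to the cycle
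$$
3(\partial x)\beta-x\,\partial\beta , \tag{2.4}
$$
of degree 4 and spin 5. The antifields $h^*,B^*$ have degrees 2 and 3. An element of antifield number 2 and degree 4 is therefore bilinear in $h^*$, and its boundary does not contain $B^*$. So (2.4) is not exact.

**The magical cases $n=8,14,26$.** Restricting a cone to a linear subspace cannot increase its codimension. It is thus enough to find codimension $2(m+1)$ on a subspace.

Take matrices with diagonal $(-\lambda,\lambda,0)$, with $J_{23}=0$, and with $J_{12},J_{13}\in\mathbb C$. After complexification, $|J_{12}|^2=\alpha_1\alpha_2$ and $|J_{13}|^2=\alpha_3\alpha_4$. The equations become
$$
\lambda\alpha_3\alpha_4\equiv0,\qquad \alpha_1\alpha_2\equiv-\lambda^2-\alpha_3\alpha_4\pmod{z^{m+1}} .
$$
A product vanishes when the orders of its factors add up to at least $m+1$. So the first equation has codimension $m+1$, and so has $\alpha_1\alpha_2\equiv0$. By scaling and semicontinuity, no fibre of $(\alpha_1,\alpha_2)\mapsto\alpha_1\alpha_2$ is larger than the zero fibre. The total codimension is $2(m+1)$.

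**The magical case $n=5$.** The five-dimensional representation of $SO(3)$ complexifies to the binary quartics $\sum_i\binom4i\phi_iU^{4-i}V^i$. Its invariants are
$$
T\propto\phi_0\phi_4-4\phi_1\phi_3+3\phi_2^2,\qquad W\propto\phi_0\phi_2\phi_4+2\phi_1\phi_2\phi_3-\phi_2^3-\phi_0\phi_3^2-\phi_1^2\phi_4 .
$$
Work modulo $z^6$. Take $\phi_0$ invertible, $\phi_1=0$, $\phi_2=O(z^2)$, $\phi_3=O(z^3)$ and $\phi_4=-3\phi_2^2/\phi_0$. Then $T\equiv0$ and $W\propto4\phi_2^3+\phi_0\phi_3^2\equiv0$. This family has $6+4+3$ parameters.

The substitution $U\to U+\gamma(z)V$ preserves $T$ and $W$ and gives $\phi_1=\gamma\phi_0$, so it adds six more. Hence $\dim Z_5\ge19$, whereas codimension 12 would give dimension 18.

We have proved:

**Theorem 1.** *The KT differential (2.1) is acyclic for the magical realisations with $n=8,14,26$. For every other realisation it violates the completeness condition.*

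The three complete cases admit no background charges [1, §6.3.3]. The realisations that do are the generic ones, and by (2.2) they lead us to the equation $x^3=0$.

## 3. The tower of zero modes for $x^k=0$

### 3.1 Minimal resolutions

Let $A=P/I$, where $I$ is generated by the derivatives of some homogeneous polynomials in $J$ of degree at least two. Write $J_j=\partial^jJ/j!$, and define a derivation by $L_1J_j=(j+1)J_{j-1}$ and $L_1J_0=0$. Together with $\partial$ and the spin, it forms an $sl_2$ that preserves $I$.

An $sl_2$ module with positive integer spins and finite-dimensional spin spaces is a direct sum of irreducible modules $\mathbb C[\partial]v$. At each step of Tate's construction we may therefore choose an $sl_2$-stable minimal space of cycles to be killed. This gives the *minimal resolution* $R\to A$. It is freely generated over $P$ by antifields $v$ and their derivatives, and no $dv$ has a linear term.

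In characteristic zero, ${\rm Tor}^A(\mathbb C,\mathbb C)$ has the graded dimension of the free graded-commutative algebra on the generators of $R$, with antifield numbers raised by one [18, ch. 7]. Put $(z)_r=\prod_{i=0}^{r-1}(1-zq^i)$. This statement reads
$$
\mathcal P_A:=\sum\dim{\rm Tor}^A_i(\mathbb C,\mathbb C)\,s^i\,t^{\rm degree}q^{\rm spin}
=\frac{\prod_{\ell\ \rm even}(-s^{\ell+1}t^eq^j)_\infty}{\prod_{\ell\ \rm odd}(s^{\ell+1}t^eq^j)_\infty}. \tag{3.1}
$$
There is one factor for each generator of antifield number $\ell$, degree $e$ and spin $j$, including the fields $J$ at $\ell=0$. So $\mathcal P_A$ determines the whole tower.

### 3.2 A quadratic algebra

Fix $k\ge2$. In this section $P=\mathbb C[x_0,x_1,\dots]$, with $x_j=\partial^jx/j!$. Put
$$
x(z)=\sum x_jz^j,\qquad x(z)^k=\sum f_jz^j,\qquad A_k=P/(f_0,f_1,\dots).
$$
We will trade these equations of degree $k$ for quadratic ones. Introduce odd variables $\eta_j=\partial^j\eta/j!$ of antifield number one and degree $k$, with $d\eta_j=f_j$. Let $E$ be the quotient of $P[\eta_0,\eta_1,\dots]$ by the coefficients of
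$$
k\,x'(z)\eta(z)-x(z)\eta'(z)=0, \tag{3.2}
$$
$$
\eta(z)\eta(w)\equiv0 \pmod{(z-w)^{2k+1}} . \tag{3.3}
$$
In components, (3.2) is $\sum_{i+j=m}(ki-j)x_i\eta_j=0$. This is the cycle of [13]. The relations (3.3) are the $\partial$-derivatives of $\eta_0\eta_j=0$ for $j\le2k$.

We give $x_j$ and $\eta_j$ *weight* $j$, so that spin equals weight plus degree. Let $F_m=\sum_{j\le m}P\eta_j\subset E$.

**Lemma 2.** *We have $x_0^i\eta_j\in F_{k-i}$ for $1\le i\le k$ and $j\le k+i$. Moreover, $d$ is well defined on $E$.*

*Proof.* The relation (3.2) is a cycle, so $d$ is defined on the part of $E$ linear in $\eta$. The same relation gives $x_0\eta_j\in F_{j-1}$ for $j\ge1$. Every $w\in F_k$ can thus be written as $\sum_{j\le k}p_j\eta_j$, with $p_j$ independent of $x_0$ for $j\ge1$. For $j\le k$,
$$
f_j=\tbinom kj\,x_0^{k-j}x_1^j+O(x_0^{k-j+1}). \tag{3.4}
$$
If the last nonzero $p_j$ has $j\ge1$, then $dw$ has order exactly $k-j$ in $x_0$. It follows that $d$ is injective on $F_k$. It also follows that $w\in F_{k-i}$ whenever $x_0^i$ divides $dw$.

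For $j\le k+i$ the element $x_0^i\eta_j$ lies in $F_k$, which proves the first claim. For $j\le2k$ the element $d(\eta_0\eta_j)=x_0^k\eta_j-f_j\eta_0$ lies in $F_k$ and is killed by $d$, so it is zero. Since $d$ commutes with $\partial$, it preserves all the relations. ∎

### 3.3 The Hilbert series

Define the quotients
$$
E_{a,b}=E/(x_0,\dots,x_{a-1},\eta_0,\dots,\eta_{b-1}).
$$
Let $\chi_{a,b}$ be the Hilbert series of $E_{a,b}$, in which $x_j$ counts as $\tau q^j$ and $\eta_j$ as $\omega q^j$. We compare it with
$$
G_{a,b}=\sum_{r\ge0}\frac{\omega^r\,q^{br+(2k+1)r(r-1)/2}}{(q)_r\,(\tau q^{a+r})_\infty}.
$$
Comparing coefficients of $\omega^r$ gives
$$
G_{a,b}=G_{a,b+1}+\omega q^b\,G_{a+1,b+2k+1},\qquad G_{a,b}=G_{a+1,b}+\tau q^a\,G_{a,b+1}. \tag{3.5}
$$

**Lemma 3.** *If $b>ka$, then $\chi_{a,b}=G_{a,b}$.*

*Proof.* In $E_{a,b}$ write $x=z^a\tilde x$ and $\eta=z^b\tilde\eta$. The relation (3.3) keeps its form, while (3.2) becomes
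$$
\sum_{i+j=m}(ki-j+\gamma)\,\tilde x_i\tilde\eta_j=0\quad(m\ge0),\qquad\gamma=ka-b . \tag{3.6}
$$

*Upper bound.* For $b>ka$ these relations give
$$
x_a\eta_b=0,\qquad \eta_b\eta_j=0\quad(j\le b+2k). \tag{3.7}
$$
Hence $\chi_{a,b}\le\chi_{a,b+1}+\omega q^b\chi_{a+1,b+2k+1}$, coefficient by coefficient. The terms without $\omega$ agree with those of $G_{a,b}$. Every other coefficient vanishes once $b$ exceeds its weight. Induction on the power of $\omega$, and downward induction on $b$, give $\chi_{a,b}\le G_{a,b}$.

*Lower bound for $E_{0,k+1}$.* A linear form on the part with $p$ factors $x$ and $r$ factors $\eta$ is described by its value $\Phi(z;w)$ on $x(z_1)\cdots x(z_p)\eta(w_1)\cdots\eta(w_r)$. The polynomials that occur are those which

1. are symmetric in $z$ and antisymmetric in $w$;
2. are divisible by $w_1^{k+1}$ and by $(w_1-w_2)^{2k+1}$;
3. satisfy $(k\partial_{z_1}-\partial_{w_1})\Phi=0$ at $z_1=w_1$.

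We build such polynomials from integrals of Dixon–Anderson type [19] and the deformed power sums $\pi_e=\sum z_i^e+k\sum w_j^e$ of [20]. For an antisymmetric polynomial $\psi$, put
$$
\Phi=\pi_1^{m_1}\cdots\pi_p^{m_p}\int_0^{w_1}\!\!d\zeta_1\cdots\int_0^{w_r}\!\!d\zeta_r\;\psi(\zeta)\prod_{i,l}(z_i-\zeta_l)\prod_{j,l}(w_j-\zeta_l)^k . \tag{3.8}
$$
Condition 1 is clear. The factor $(w_1-\zeta_1)^k$ gives divisibility by $w_1^{k+1}$. By antisymmetry we may start the $\zeta_2$ integral at $w_1$, and then $(w_1-\zeta_2)^k(w_2-\zeta_2)^k$ gives divisibility by $(w_1-w_2)^{2k+1}$. At $z_1=w_1$ the operator in condition 3 kills each $\pi_e$ and each factor $(z_1-\zeta_l)(w_1-\zeta_l)^k$. There is no boundary term, because the integrand vanishes at $\zeta_1=w_1$.

We claim that the polynomials (3.8) are independent when $\psi$ runs over a basis and the $m_e$ vary. The part of highest degree in $z$ is $(z_1\cdots z_p)^r\prod_e(\sum_i z_i^e)^{m_e}$ times
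$$
I_\psi=w_1\cdots w_r\int_{[0,1]^r}\psi(w_1\theta_1,\dots,w_r\theta_r)\prod_{j,l}(w_j-w_l\theta_l)^k\,d\theta .
$$
So it suffices to show that $\psi\ne0$ implies $I_\psi\neq0$. Order monomials lexicographically with $w_r>\dots>w_1$, and let $\psi$ have leading exponent $\lambda$. The leading coefficient of $I_\psi$ is then a nonzero multiple of
$$
\prod_l\int_0^1\theta^{\lambda_l+k(l-1)}(1-\theta)^k\,d\theta>0 .
$$

The weight of (3.8) is $\sum em_e+\deg\psi+r+pr+kr^2$. Antisymmetric polynomials are counted by $q^{r(r-1)/2}/(q)_r$. Using $\sum_p\tau^pq^{pr}/(q)_p=1/(\tau q^r)_\infty$, we find that the polynomials (3.8) are counted by $G_{0,k+1}$. Hence $\chi_{0,k+1}=G_{0,k+1}$.

*The general case.* Equality at $(0,b)$ forces equality in the upper bound at $(0,b+1)$. The lemma thus holds for infinitely many values of $\gamma$. In each multidegree, the relations (3.3) and (3.6) form a finite matrix that is polynomial in $\gamma$. Its rank at any $\gamma$ is at most its generic rank, which we have just determined. This gives $\chi_{a,b}\ge G_{a,b}$ for all $a,b$. ∎

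The relations (3.7) give surjections onto the ideals generated by $\eta_b$ and by $x_a$. By (3.5) and Lemma 3, these are isomorphisms:
$$
\eta_bE_{a,b}\cong E_{a+1,b+2k+1}\qquad(b>ka), \tag{3.9}
$$
$$
x_aE_{a,b}\cong E_{a,b+1}\qquad(b>k(a+1)). \tag{3.10}
$$
We also have
$$
x_0^i\,E_{0,k+1-i}\cong E_{0,k+1+i}\qquad(1\le i\le k). \tag{3.11}
$$
Indeed, by Lemma 2 multiplication by $x_0^i$ defines a map $E_{0,k+1+i}\to E_{0,k+1-i}$. Its composite with the projection onto $E_{0,k+1}$ is injective, by $i$ applications of (3.10).

### 3.4 Acyclicity

The next proof lifts the Rogers–Selberg exact sequences of [11] to complexes.

**Lemma 4.** *The homology of $(E,d)$ is $A_k$, in antifield number zero. Moreover, $\eta_0E\cong E_{0,2k+1}$.*

*Proof.* Clearly $H_0(E)=A_k$. By (3.4), the quotients
$$
Q_i=E_{0,k+1-i}/(x_0^i),\qquad 1\le i\le k,
$$
are complexes. The shift $x_j\to x_{j+1}$, $\eta_j\to\eta_{j+k}$ identifies $E$ with $Q_1=E_{1,k}$.

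We use the following remark twice. If a complex $L$ has a graded subspace $L'$ such that $d:L'\to L/L'$ is injective, then $L'+dL'$ is an acyclic subcomplex.

First let $L$ be the kernel of $E\to Q_k$, and let $L'=\eta_0E$. Then $L'$ is a quotient of $E_{0,2k+1}$, and $L/L'=x_0^kE_{0,1}$. The composite $E_{0,2k+1}\to L'\to L/L'$ is multiplication by $x_0^k$, which is bijective by (3.11). This proves the second claim, and it gives $H(E)=H(Q_k)$.

Next take $2\le i\le k$ and put $b=k+1-i$. The kernel of $Q_i\to Q_{i-1}$ is the ideal $L=(x_0^{i-1},\eta_b)$. Let $L'=\eta_bQ_i$, which is a quotient of $E_{1,b+2k+1}$ by (3.7). From (3.11) with exponent $i-1$,
$$
L/L'=x_0^{i-1}E_{0,b+1}\big/x_0^iE_{0,b+1}\cong E_{1,k+i}.
$$
By (3.4), the composite $E_{1,b+2k+1}\to L'\to L/L'\cong E_{1,k+i}$ is multiplication by $\binom kbx_1^b$. After undoing the shift, this is the injection (3.11) with exponent $b$, whose cokernel is $Q_b$. So $L/(L'+dL')$ is a shifted copy of the complex $Q_b$, multiplied by the cycle $x_0^{i-1}$. We obtain exact sequences
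$$
H_\ell(Q_b)\to H_\ell(Q_i)\to H_\ell(Q_{i-1}),
$$
in which the first map strictly raises the spin.

The identification $H_\ell(E)\cong H_\ell(Q_1)$ also strictly raises the spin when $\ell>0$. Induction on the spin, and at fixed spin on $i$, gives $H_\ell(Q_i)=0$ for $\ell>0$. ∎

The Hilbert series of $E$ is therefore
$$
\chi(\tau,\omega)=G_{0,1}+\omega\,G_{0,2k+1}. \tag{3.12}
$$

### 3.5 The Koszul property

For the moment we forget $d$ and grade $E$ by the number of factors. The argument is a Koszul filtration in the sense of [21].

**Lemma 5.** *${\rm Tor}^E_i(\mathbb C,\mathbb C)$ is concentrated in the part with $i$ factors.*

*Proof.* Equations (3.9), (3.10) and Lemma 4 give exact sequences
$$
\begin{aligned}
&0\to E_{0,2k+1}\to E\to E_{0,1}\to0,\\
&0\to E_{1,b+2k+1}\to E_{0,b}\to E_{0,b+1}\to0 &&(b\ge1),\\
&0\to E_{a,b+1}\to E_{a,b}\to E_{a+1,b}\to0 &&(b>k(a+1)).
\end{aligned}
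$$
In each of them the first map is multiplication by one generator. Every $E_{a,b}$ with $b>ka$ is reached from $E$ by finitely many of these quotients, first raising $b$ and then $a$. All the left-hand terms belong to the same family.

The long exact sequences now show that ${\rm Tor}_i^E(E_{a,b},\mathbb C)$ has exactly $i$ factors, by induction on $i$ and then on the number of steps. Finally, $\mathbb C$ is the direct limit of the $E_{a,ka+1}$, and Tor commutes with direct limits. ∎

Taking the Euler characteristic of the bar complex, we see that ${\rm Tor}^E(\mathbb C,\mathbb C)$ is counted by $1/\chi(-\tau,-\omega)$.

Now restore $d$. By Lemma 4, the bar complex of $(E,d)$ computes ${\rm Tor}^{A_k}(\mathbb C,\mathbb C)$. Filter it by the number of $\eta$'s. The filtration is finite at each spin, and the first page is ${\rm Tor}^E(\mathbb C,\mathbb C)$.

A class with $p$ factors $x$ and $r$ factors $\eta$ has total homological degree $p+2r$ and degree $p+kr$. A later differential lowers $r$ by some $m\ge1$ and preserves the degree. It would therefore change $p+2r$ by $(k-2)m\ge0$, whereas it must lower it by one. So all later differentials vanish, and
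$$
\mathcal P_{A_k}=1\big/\chi(-stq,\,-s^2t^kq^k). \tag{3.13}
$$

### 3.6 The number of zero modes

Put $\Xi(\tau,\omega)=(\tau q)_\infty\,\chi(\tau q,-\omega q^k)$. Collecting the two terms of (3.12) gives
$$
\Xi(\tau,\omega)=1+\sum_{r\ge1}(-\omega)^r\,q^{kr^2+r(r-1)/2}\,\frac{(1-\tau q^{2r})\,(\tau q)_{r-1}}{(q)_r}.
$$
At $\omega=\tau^k$ this is the Rogers–Selberg series. The independent variable $\omega$ is what separates the stages of the tower. Define $N_{p,r}(q)=\sum_jN_{p,r,j}\,q^j$ by the unique expansion
$$
\Xi(\tau,\omega)=\prod_{p\ge0,\ r\ge1,\ j}(\tau^p\omega^rq^j)_\infty^{\,(-1)^pN_{p,r,j}} . \tag{3.14}
$$

**Theorem 2.** *In the minimal resolution of $A_k$, the antifields of antifield number $\ell\ge1$ are counted according to spin by $\sum_{p+2r=\ell+1}N_{p,r}(q)$. Their number is finite and equals $\rho_\ell=\sum_{p+2r=\ell+1}N_{p,r}(1)$, where*
$$
N_{p,r}(1)=\frac1{r^2}\sum_{m\mid\gcd(p,r)}\mu(m)\,(-1)^{p+p/m}\binom{r/m}{p/m}\binom{\frac{(2k+1)r+p}{m}-1}{\frac rm-1} \tag{3.15}
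$$
*and $\mu$ is the Möbius function.*

*Proof.* Equation (3.13) reads $\mathcal P_{A_k}=(-stq)_\infty/\Xi(-st,s^2t^k)$. Comparing (3.14) with (3.1) proves the first statement.

For the limit $q\to1$ we use the method familiar from quiver invariants [22]. Put $Y(\omega)=G_{0,1}/G_{0,0}$. Since $G_{0,b}(\omega)=G_{0,0}(\omega q^b)$, the identities (3.5) give
$$
Y(\omega)=1-\omega\left(1-\tau Y(\omega q^{2k+1})\right)\prod_{i=0}^{2k}Y(\omega q^i).
$$
So the coefficients of $Y$ are polynomials in $q$. The same holds for $\chi/G_{0,0}=Y+\omega\prod_{i=0}^{2k}Y(\omega q^i)$, which has constant term one. It therefore holds for $\Xi(\tau,\omega q)/\Xi(\tau,\omega)$. At $q=1$ this ratio becomes the solution $Y_1$ of
$$
Y_1=1+\omega\,Y_1^{2k+1}(1-\tau Y_1).
$$
On the other hand, (3.14) gives
$$
\log\frac{\Xi(\tau,\omega q)}{\Xi(\tau,\omega)}=\sum_{p,r}\sum_{m\ge1}\frac{(-1)^p}{m}\,(\tau^p\omega^r)^m\,N_{p,r}(q^m)\,\frac{1-q^{rm}}{1-q^m}.
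$$
By induction on $r$, each $N_{p,r}(q)(1+q+\dots+q^{r-1})$ is a polynomial. The series that counts the antifields at a given $\ell$ is thus bounded as $q\to1$. Its coefficients are non-negative integers, so it is a polynomial.

Lagrange inversion gives
$$
[\tau^p\omega^r]\log Y_1=\frac{(-1)^p}{r}\binom rp\binom{(2k+1)r+p-1}{r-1}.
$$
By the previous formula, this coefficient also equals $\frac1r\sum_{m\mid\gcd(p,r)}(-1)^{p/m}(r/m)^2N_{p/m,r/m}(1)$. Möbius inversion gives (3.15). ∎

For $k\ge3$, the antifield number and the degree determine $(p,r)$, so each $N_{p,r}(q)$ has non-negative coefficients.

For $k=2$ we find $\rho_\ell=1,1,2,5,13,35,\dots$, in agreement with the quadratic theory [16]. The first three numbers are the extra symmetry and the algebraic zero modes found by hand for the model $T^2=0$ in [1, §4.2].

## 4. The complete extended action

### 4.1 Algebraic and dynamical zero modes

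It is observed in [1, §4.2.4] that each algebraic zero mode is followed, one stage later, by a dynamical one containing $\bar\partial$. We now construct this pairing at all stages.

Let $R$ be the minimal resolution of $A=P/I$, where $I$ is generated by the derivatives of $T$ and $W$. Let $\mathcal H$ be the polynomial ring in the derivatives of $h$ and $B$. Gauge invariance of $S^0$ says that the derivation $D$ maps $I$ into $I\otimes\mathcal H$.

We extend $D$ to a derivation $R\to R\otimes\mathcal H$ commuting with $d$ and $\partial$, by induction on the antifield number. For a generator $v$, the element $D(dv)$ lies in $I\otimes\mathcal H$ or is a cycle of positive antifield number. In both cases it is exact. We choose $Dv$, linear in $h$ and $B$, with $d(Dv)=D(dv)$.

Introduce a partner $\hat v$ for each $v$, with antifield number one higher. Let $\sigma$ be the odd derivation on $R$ that commutes with $\partial$ and has $\sigma J=X^*$ and $\sigma v=\hat v$. Define
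$$
\delta v=dv,\qquad\delta X^*=\bar\partial J-DJ,\qquad \delta\hat v=\bar\partial v-Dv-\sigma(dv). \tag{4.1}
$$
The identity $\delta\sigma+\sigma d=\bar\partial-D$ holds on the generators of $R$, and hence on $R$. It gives
$$
\delta^2\hat v=(\bar\partial-D-\delta\sigma)\,dv=\sigma d^2v=0 .
$$
By Lemma 1 the resulting complex $\mathcal K$ is acyclic. Its $H_0$ is the algebra of local functions modulo the field equations.

No resolution is smaller. Let $\mathcal K'$ be any acyclic KT complex for the same field equations. By freeness and acyclicity there is a map $\mathcal K\to\mathcal K'$ that is the identity on the fields and commutes with $\delta,\partial,\bar\partial$. It is a quasi-isomorphism of free differential algebras, so it induces a quasi-isomorphism of their linearisations at the zero configuration [23].

These linearisations are complexes of free $\mathbb C[\partial,\bar\partial]$-modules, bounded below. They therefore remain quasi-isomorphic when we put $\partial=\bar\partial=0$. The only linear terms in (4.1) are $\partial\bar\partial X$ and $\bar\partial v$, so the differential coming from $\mathcal K$ then vanishes. Hence $\mathcal K'$ has at least as many antifields as $\mathcal K$ at every antifield number.

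### 4.2 Three or more scalars

In a generic realisation, $I$ is generated by the derivatives of $x^3$ and of $T$. Suppose $n\ge3$, and consider the Koszul complex of the $\partial^jT$ over $A_3\otimes\mathbb C[\partial^jy^i]$. Filter it by the degree in $x$.

The leading differential is that of the equations $\partial^j(y\cdot y)$. Since $y\cdot y$ restricts to $\alpha_1\alpha_2$ on a plane, this complex is acyclic by section 2.4. So the minimal resolution of $A$ is that of $A_3$, extended by the $y^i$ and by the single antifield $h^*$.

Given an acyclic KT differential, the recursion of [3] and [1, §3.2.4] solves the master equation as a series of local functionals $S^\ell$ of antifield number $\ell$. By Theorem 2, each $S^\ell$ involves finitely many fields. The ghosts of ghost number $\ell$ are conjugate to the antifields $v$ and $\hat v$ of antifield number $\ell+1$. We conclude:

**Theorem 3.** *For every generic realisation with $n\ge3$, chiral $W_3$ gravity has an extended action with acyclic KT differential and exactly*
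$$
g_\ell=\rho_\ell+\rho_{\ell+1}+\delta_{\ell,1}
$$
*ghosts of ghost number $\ell\ge1$, where $\rho_\ell$ is given by Theorem 2 with $k=3$. Every extended action with acyclic KT differential has at least this many.*

The first values are as follows.

| $\ell$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $\rho_\ell$ | 1 | 1 | 3 | 7 | 25 | 70 | 259 |
| $g_\ell$ | 3 | 4 | 10 | 32 | 95 | 329 | 1106 |

Since $\rho_{2r}\ge N_{1,r}(1)=\frac1r\binom{7r}{r-1}$, no stage is empty and the growth is exponential. The numbers do not depend on $n$.

The spins follow by expanding (3.14):
$$
N_{0,1}=q^3,\qquad N_{1,1}=q^5,\qquad N_{0,2}=q^7+q^9+q^{11},\qquad N_{1,2}=q^8+q^9+\dots+q^{13}+q^{15}.
$$
The single generator of spin 5 kills the cycle (2.4). So (2.3) and the two known symmetries generate all gauge symmetries, up to trivial ones.

### 4.3 One or two scalars

For $n=1,2$ the number of ghosts is also infinite. Here $A$ equals $A_2$ or is a quotient of $A_3\otimes A_4$. By [10, 11], the Hilbert series of $A_k$ in degree and spin is
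$$
\sum_{m_1\ge\dots\ge m_{k-1}\ge0}\frac{t^{m_1+\dots+m_{k-1}}\,q^{m_1^2+\dots+m_{k-1}^2}}{(q)_{m_1-m_2}\cdots(q)_{m_{k-1}}}.
$$
For $0<q<1$, the Hilbert series $Z(t)$ of $A$ is therefore entire in $t$. It is also positive for $t>0$.

Suppose that finitely many ghosts suffice. By section 4.1, $R$ then has finitely many generating fields, and $Z$ is a finite product of factors $(t^eq^j)_\infty^{\pm1}$. Let $\nu_e$ be the sum of the exponents at degree $e$. Since $\nu_1=-n$, there is a largest $e$ with $\nu_e\neq0$.

Take $j$ large and prime to $e$. At $t=q^{-j/e}$ the order of $Z$ is $\sum_{m\ge1}\nu_{me}=\nu_e\ne0$. This is a zero or a pole on the positive axis, which is a contradiction.

## 5. Background charges

We now take a generic realisation with $n\ge2$, and let the index 1 denote the direction of $x$. The background charges of [1, §6.3.3] enter through a term $\sqrt\hbar\,M_{1/2}$, whose part without antifields is
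$$
M^0_{1/2}=(2\pi)^{-1/2}\int(hT_1+BW_1),\qquad T_1=a_\mu\partial J^\mu,\qquad W_1=e_{\mu\nu}J^\mu\partial J^\nu .
$$
It is shown there that $M^0_{1/2}$ is weakly invariant under the two known symmetries when
$$
e_{11}=-a_1,\qquad e_{ij}=a_1\delta_{ij},\qquad e_{1i}=2a_i,\qquad e_{i1}=0 .
$$
The one-loop anomaly computed with two ghosts cancels for
$$
a_1^2=-\frac{49}8,\qquad a_ia_i=\frac{2n-53}{24}. \tag{5.1}
$$

For a complete extended action, the equation $(S,M_{1/2})=0$ also requires weak invariance under (2.3). We have
$$
U_1:=W_1-2xT_1=-4a_1\,x\,\partial x+a_1\partial T .
$$
The variation of $M^0_{1/2}$ is $(2\pi)^{-1/2}\int\xi\,(3U_1\partial x-x\,\partial U_1)$. Using $\partial^2(x^3)\approx0$, we find
$$
3U_1\partial x-x\,\partial U_1\approx-4a_1\left(2x(\partial x)^2-x^2\partial^2x\right)\approx-16\,a_1\,x(\partial x)^2 .
$$

This is not weakly zero unless $a_1=0$. At degree 3 and spin 5, the part of $I$ even in $y$ is spanned by $\partial^2(x^3)$ and the three products $\partial^ix\,\partial^{2-i}T$. The terms quadratic in $y$ of these three products are independent. So an element of $I$ without $y$ is a multiple of $\partial^2(x^3)$, and $x(\partial x)^2$ is not.

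Conversely, for $a_1=0$ the functional $M^0_{1/2}$ is weakly invariant under all three symmetries. The theorem of [1, §3.3] states that, for an acyclic KT differential, such a functional extends to a solution of $(S,M_{1/2})=0$.

It remains to understand why two ghosts work in the theory with background charges. The counterterm of order $\hbar$ in [1] adds to $W$ a multiple of $\tilde a_\nu\partial^2J^\nu$, with
$$
\tilde a_\nu=e_{\mu\nu}a_\mu=a_1\,(-a_1,\,3a_i).
$$
The linear parts of the corrected currents are thus nonzero multiples of $a\cdot\partial J$ and $\tilde a\cdot\partial^2J$. For the values (5.1), the vectors $a$ and $\tilde a$ are independent. The corrected currents are homogeneous in spin, so they and their derivatives can be included in a set of free generators of $P$.

**Theorem 4.** *Let $S$ be an extended action with acyclic KT differential, for a generic realisation with $n\ge2$. If $M^0_{1/2}$ extends to a solution of $(S,M_{1/2})=0$, then $a_1=0$; for $n\ge3$ the converse holds as well. The charges (5.1) therefore break the symmetry (2.3) at order $\sqrt\hbar$. For these charges and $\hbar\neq0$, the derivatives of the corrected currents satisfy only trivial relations.*

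So the anomaly-free theory of [1, 5] is not a deformation that keeps all gauge symmetries of $S^0$. The background charges remove the third symmetry together with its tower of zero modes, and the tower returns at $\hbar=0$.

Three questions remain open. For the magical realisation with $n=5$ we have proved incompleteness, but not that the tower is infinite. For $n=2$ we have not found the number of ghosts at each stage. Finally, a one-loop anomaly for the complete action would need a prescription for summing over exponentially many ghosts. Theorem 2 gives their spins and statistics, but we do not propose such a prescription.

## References

[1] S. Vandoren, *Covariant quantisation in the antifield formalism*, hep-th/9601013.

[2] S. Vandoren and A. Van Proeyen, *Simplifications in Lagrangian BV quantization exemplified by the anomalies of chiral $W_3$ gravity*, hep-th/9306147.

[3] J. Fisch and M. Henneaux, Commun. Math. Phys. **128** (1990) 627; M. Henneaux, Commun. Math. Phys. **140** (1991) 1.

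[4] C. M. Hull, Phys. Lett. **B240** (1990) 110.

[5] L. J. Romans, Nucl. Phys. **B352** (1991) 829.

[6] F. De Jonghe, J. París and W. Troost, *The BPHZ renormalised BV master equation and two-loop anomalies in chiral gravities*, hep-th/9603012.

[7] K. Thielemans and S. Vandoren, *Gauging conformal algebras with relations between the generators*, hep-th/9511200.

[8] M. Mustață, Invent. Math. **145** (2001) 397, with an appendix by D. Eisenbud and E. Frenkel.

[9] R. Docampo, L. E. Miller and C. E. Overton-Walker, *Derived jet and arc spaces*, arXiv:2604.08429.

[10] B. Feigin and A. Stoyanovsky, *Quasi-particles models for the representations of Lie algebras and geometry of flag manifold*, hep-th/9308079.

[11] S. Capparelli, J. Lepowsky and A. Milas, Ramanujan J. **12** (2006) 379.

[12] C. Bruschek, H. Mourtada and J. Schepers, *Arc spaces and Rogers–Ramanujan identities*, arXiv:1101.4950.

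[13] E. Gorsky, A. Oblomkov and J. Rasmussen, arXiv:1206.2226; E. Gorsky and L. Lewark, arXiv:1404.0623.

[14] M. J. Kang, *Critical schemes, jet syzygies, and twisted periods*, arXiv:2611.14631.

[15] Y. Bai, E. Gorsky and O. Kivinen, *Quadratic ideals and Rogers–Ramanujan recursions*, arXiv:1805.01593.

[16] V. Dotsenko, E. Feigin and M. Reineke, *Koszul algebras and Donaldson–Thomas invariants*, arXiv:2111.07588.

[17] B. L. Feigin, *Abelianization of the BGG resolution of representations of the Virasoro algebra*, Funct. Anal. Appl. **45** (2011) 297.

[18] L. L. Avramov, *Infinite free resolutions*, in Six Lectures on Commutative Algebra, Birkhäuser (1998).

[19] G. W. Anderson, Forum Math. **3** (1991) 415.

[20] A. N. Sergeev and A. P. Veselov, Commun. Math. Phys. **245** (2004) 249.

[21] A. Conca, N. V. Trung and G. Valla, Math. Scand. **89** (2001) 201.

[22] M. Reineke, *Degenerate cohomological Hall algebra and quantized Donaldson–Thomas invariants for $m$-loop quivers*, Doc. Math. **17** (2012) 1.

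[23] D. Quillen, *On the (co-)homology of commutative rings*, Proc. Symp. Pure Math. **17** (1970) 65.
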